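\documentclass[reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Hyperbolic knot exteriors with all positive genus surfaces]{Hyperbolic knot exteriors with quasi-Fuchsian surfaces of every positive genus and number of boundary components}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nogueira constructed satellite knots whose exteriors contain longitudinal essential surfaces of every positive genus with every number of boundary components. We show that infinitely many hyperbolic knots have this property, in the 3-sphere and in every other closed orientable 3-manifold, and that all the surfaces can be taken quasi-Fuchsian. For even numbers of boundary components we obtain the same conclusion in the 3-sphere with any prescribed integer as the boundary slope.
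\end{abstract}

\maketitle

\section{Introduction}

A single knot exterior can contain essential surfaces of infinitely many topological types. The first examples are due to Lyon \cite{Lyon}, and in them it is the genus that is unbounded. This also happens for hyperbolic knots: Tsutsumi \cite{Tsutsumi-04} found such knots with accidental Seifert surfaces of unbounded genus, and Eudave-Mu\~noz and Neumann-Coto \cite{EN-04} found others with closed quasi-Fuchsian surfaces of unbounded genus. Recently Nogueira \cite{N-25} prescribed the genus and the number of boundary components at the same time. He gave infinitely many knots each having, for all $g\geq 1$ and $n\geq 1$, a longitudinal essential surface of genus $g$ with $n$ boundary components. These knots are satellites of composite knots, and the surfaces are built from annuli provided by the companion. We prove that no essential torus is needed.

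\begin{thm}\label{main}
Let $M$ be the 3-sphere, or any other closed connected orientable 3-manifold. There are infinitely many null-homologous hyperbolic knots $K$ in $M$, with pairwise non-homeomorphic exteriors, such that the exterior of each $K$ contains
\begin{itemize}
\item[(a)] a longitudinal essential surface of genus $g$ with $n$ boundary components, for every $g\geq 1$ and every $n\geq 1$;
\item[(b)] a closed essential surface of genus $g$, for every $g\geq 2$.
\end{itemize}
All these surfaces are connected, orientable and quasi-Fuchsian.
\end{thm}

For the 3-sphere the range of the genus is the largest possible. A hyperbolic knot exterior has no essential sphere or torus, and genus zero in (a) is excluded by work of Gabai \cite{Gabai-87}, as noted in \cite{N-25}. The slope in (a) is also forced, because a surface with an odd number of boundary components is non-separating and hence longitudinal. Among integral slopes this parity is the only obstruction: in Theorem \ref{theorem:slopes} we realize, for any given integer slope, all $g\geq 1$ and all even $n\geq 2$ in one hyperbolic knot exterior.

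Let us compare Theorem \ref{main} with other known results. It is remarked in \cite{N-25} that some hyperbolic 3-manifolds with torus boundary contain longitudinal essential surfaces with any number of boundary components and unbounded genus. There the genus is not prescribed and the manifolds are not claimed to lie in $S^3$. For the meridional slope, Nogueira \cite{N-21} realized all possible topological types in the exterior of a hyperbolic knot in $S^3$; all but one of those surfaces are meridionally compressible, and so they are not quasi-Fuchsian. Hatcher and Thurston \cite{HT-85} obtained unbounded numbers of boundary components in some 2-bridge knot exteriors. Allowing the knot to vary, and without prescribing the genus, Eudave-Mu\~noz \cite{Eudave-13} realized each odd number of boundary components, and Ozawa and Rodr\'iguez-Viorato \cite{OR-26} realized each even number together with each denominator of the slope.

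From \cite{N-25} we keep the idea of joining parallel pairs of pants by annuli, with the genus supplied by separate pieces. The companion is replaced by a single fibered solid torus, which is possible because we use two non-parallel pairs of pants. The resulting configuration is closely related to the exchange pairs of Valdez-S\'anchez \cite{VS-25}, introduced to study genus one Seifert surfaces. As in some of his examples, we obtain hyperbolicity from the excellent arcs of Myers \cite{Myers-93}.\\

\noindent The knots are defined in section \ref{section:knots}. In section \ref{section:book} we associate surfaces in their exteriors to simple closed curves in a planar surface, and we find curves giving every topological type. Section \ref{section:surfaces} contains the proof of Theorem \ref{main}. In section \ref{section:disjoint} we show that each type of genus at least two can be realized by arbitrarily many disjoint non-parallel surfaces, and in section \ref{section:slopes} we treat the other integral slopes. All manifolds are orientable, submanifolds are in general position, and corners are smoothed without mention.

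\section{Knots on a tubed solid torus}\label{section:knots}

A compact connected 3-manifold with non-empty boundary is \textit{excellent} if it is irreducible and boundary irreducible, it is not a ball, and all its incompressible annuli and tori are boundary parallel. We use Theorem 1.1 and Lemma 2.1 of \cite{Myers-93} in the following form.

\begin{thm}[Myers, \cite{Myers-93}]\label{Myers}
Let $W$ be a compact connected 3-manifold with non-empty boundary and no sphere in $\partial W$.
\begin{itemize}
\item[(a)] Every properly embedded arc in $W$ is homotopic, with fixed ends, to an arc with excellent exterior.
\item[(b)] Let $W'$ be obtained by cutting $W$ along a properly embedded surface whose components have negative Euler characteristic, and let $S\subset\partial W'$ be the union of the two copies of this surface. If the components of $W'$ are excellent, and $S$ and $\cl(\partial W'-S)$ are incompressible in $W'$, then $W$ is excellent.
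\end{itemize}
\end{thm}

An arc with excellent exterior is called \textit{excellent}. Fix $M$ as in Theorem \ref{main} and an integer $m\geq 4$. Let $V$ be a solid torus in $M$, with a Seifert fibration $\pi\colon V\to\Delta$ over a disk with one cone point $o$, of order $2$. Choose fibered annuli
\[
D_1\subset D_2\subset\cdots\subset D_m\subset\partial V,
\]
each in the interior of the next, and let $C^+$ and $C^-$ be the components of $\cl(D_2-D_1)$.

Put $W_{m+1}=\cl(M-V)$. For $i=m,m-1,\ldots,3$, in this order, choose an excellent arc $a_i$ in $W_{i+1}$ with both ends in the interior of $D_i$. Let $W_i\subset W_{i+1}$ be the union of a thin collar on $D_i$ and a thin tube around $a_i$, so that $W_i$ is a genus two handlebody meeting $\partial W_{i+1}$ in $D_i$. Define
\[
S_i=\cl(\partial W_i-D_i),\qquad Y_i=\cl(W_{i+1}-W_i)\qquad (3\leq i\leq m).
\]
Then $S_i$ is a twice punctured torus with boundary $\partial D_i$. The manifold $Y_i$ is homeomorphic to the exterior of $a_i$ in $W_{i+1}$, so it is excellent.

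For the last step choose an excellent arc $a_2$ in $W_3$ from the interior of $C^+$ to the interior of $C^-$. Let $Y_1$ be the union of thin collars on $C^+$ and $C^-$ and a thin tube around $a_2$, and let $Y_2=\cl(W_3-Y_1)$. Then $Y_1$ is a genus two handlebody, $Y_2$ is excellent, and $\Pi=Y_1\cap Y_2$ is a four-punctured sphere with boundary $\partial D_1\cup\partial D_2$.

The knot will be a curve in $\Pi$. Let $(Q_1,t_1)\cup(Q_2,t_2)$ be a decomposition of the trefoil knot into two trivial 2-string tangles, and let $\kappa\subset\partial Q_1$ be the boundary of a disk in $Q_2$ separating the strings of $t_2$. Attaching a 2-handle along $\kappa$ to the exterior of $t_1$ in $Q_1$ gives the trefoil exterior. As the trefoil is connected, each side of $\kappa$ in $\partial Q_1$ contains one end of each string of $t_1$. The exterior of $t_1$ consists of collars on the two annuli around the strings, joined by a 1-handle. Hence we can identify it with $Y_1$ so that these annuli become $C^+$ and $C^-$. A half twist of the 1-handle exchanges the boundary circles of $C^+$ and fixes $C^-$. After composing with it if necessary, $\kappa$ separates $\partial D_1$ from $\partial D_2$ in $\Pi$.

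\begin{defn}
We denote by $K=K_m$ the knot in $M$ given by the curve $\kappa\subset\Pi$, for any choices made as above, and by $E$ its exterior. The surface $\Pi\cap E$ consists of two pairs of pants $S_1$ and $S_2$, where $\partial S_i$ is the union of $\partial D_i$ and one circle in $\partial E$.
\end{defn}

Let $H=V\cup Y_1$, let $Z=\cl(M-H)=Y_2\cup\cdots\cup Y_m$, and let $T=\partial H\cap E$. Note that, for every $i$, the curve $K$ and the circles $\partial D_j$ cut $\partial Y_i$ into pieces none of which is a disk. So those among these curves that lie in $\partial Y_i$ are essential in it.

\begin{lem}\label{lemma:handlebody}
The manifold $H$ is a genus two handlebody and $Z$ is excellent. The surface $T$ consists of two genus one Seifert surfaces of $K$, and $S_1$ and $S_2$ meet $\partial E$ in longitudes.
\end{lem}
\begin{proof}
We obtain $H$ from $V$ by adding collars and one 1-handle. Cutting $Z$ along $S_3\cup\cdots\cup S_m$ gives the excellent manifolds $Y_2,\ldots,Y_m$. In their boundaries, the copies of the $S_j$ and the complementary surfaces are bounded by essential curves, so they are incompressible. By Theorem \ref{Myers}(b), $Z$ is excellent. Finally, the components of $T$ are the once punctured tori $T_1=S_1\cup D_1$ and $T_2=S_2\cup\cl(\partial V-D_2)$.
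\end{proof}

\begin{lem}\label{lemma:pieces}
For $i=1,2$ the surface $\partial Y_i-K$ is incompressible in $Y_i$. If a curve $\beta\subset\partial Y_i-K$ and $K$ cobound a properly embedded annulus in $Y_i$, then $\beta$ is parallel to $K$ in $\partial Y_i$.
\end{lem}
\begin{proof}
For $i=2$ both statements hold because $Y_2$ is excellent and $K$ is essential in $\partial Y_2$.

Let $i=1$, and let $E_0$ be the trefoil exterior obtained by attaching a 2-handle to $Y_1$ along $K$. Since $H_1(Y_1)=\mathbb Z^2$ and $H_1(E_0)=\mathbb Z$, the class of $K$ in $H_1(Y_1)$ is not zero. In particular, a compressing disk for $\partial Y_1-K$ would be an essential disk of $Y_1$. It would cut $Y_1$ into one or two solid tori, and then $\pi_1(E_0)$ would be the free product of $\mathbb Z$ and a cyclic group. The cyclic group is trivial because $H_1(E_0)=\mathbb Z$. This is a contradiction, as the trefoil group is not $\mathbb Z$.

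The torus $\partial E_0$ is obtained from $\partial Y_1$ by replacing a neighborhood of $K$ with two disks, the caps. A curve $\beta$ as in the statement is null-homotopic in $E_0$, so it bounds a disk in $\partial E_0$. If this disk contained both caps or neither, $\beta$ would separate $\partial Y_1$ and $K$ would be null-homologous in $Y_1$. So it contains exactly one cap, and $\beta$ is parallel to $K$.
\end{proof}

\section{A book of $I$-bundles in the knot exterior}\label{section:book}

The surfaces $S_1,\ldots,S_m$ are disjoint and properly embedded in $\cl(E-V)$. Choose disjoint product neighborhoods $S_i\times[-1,1]$ of them in this manifold, such that each level $S_i\times\{t\}$ meets $V$ in two fibers and $S_i\times\{1\}$ lies in $Y_i$. Let
\[
X=V\cup\bigcup_{i=1}^m S_i\times[-1,1].
\]
This is a book of $I$-bundles (see \cite{CS-94}) with binding $V$, in which two of the pages also meet $\partial E$. Let $\Phi$ be the frontier of $X$ in $E$. The components of $\cl(E-X)$ are slightly smaller copies of $Y_1,\ldots,Y_m$, for which we keep the same names. For $i\geq 3$ we have $\partial Y_i\subset\Phi$. For $i=1,2$ the part of $\partial Y_i$ outside $\Phi$ is an annulus in $\partial E$, which corresponds to a neighborhood of $K$.

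The product $S_i\times[-1,1]$ meets $V$ over two intervals $e_i^+$ and $e_i^-$ of $\partial\Delta$, both parametrized by $t$. We refer to these $2m$ intervals as the \textit{sides} of $\Delta$, and we choose the signs so that their cyclic order is
\[
e_1^+,\ldots,e_m^+,\ e_m^-,\ldots,e_1^-.
\]
Let $B$ be the surface obtained from $\Delta$ by identifying, for each $i$, the points of $e_i^+$ and $e_i^-$ with the same parameter. Denote the resulting arc by $e_i$, and put $e=e_1\cup\cdots\cup e_m$. The fibration $\pi$ extends to a map
\[
\rho\colon X\to B
\]
that collapses each level $S_i\times\{t\}$ to a point of $e_i$, and $\Phi=\rho^{-1}(\partial B)$.

On both $e_i^+$ and $e_i^-$ the end $t=-1$ lies in $\pi(D_i)$ and the end $t=1$ does not. Therefore $B$ is a sphere with $m+1$ holes, with the following model. Remove from $\mathbb C\cup\{\infty\}$ small open round disks centered at $0,1,\ldots,m$, called the \textit{holes} $0,1,\ldots,m$. Then $e_i$ is the part of the segment $[i-1,i]$ outside the holes, $e_i^+$ is its upper side, $e_i^-$ is its lower side, and $o=\infty$. For $i\geq 1$ the preimage of the boundary of the hole $i$ lies in $\partial Y_i$.

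\begin{defn}
Let $\gamma$ be a simple closed curve in the interior of $B$ that misses $o$, is transverse to $e$ and meets $e$. Then $e$ cuts $\gamma$ into arcs properly embedded in $\Delta$. We say that $\gamma$ is \textit{tight} if, whenever one of these arcs has both ends on the same side, the disk that it cobounds with a subinterval of that side contains the cone point. For $\gamma$ tight we define $F(\gamma)=\rho^{-1}(\gamma)$.
\end{defn}

The surface $F(\gamma)$ is properly embedded in $E$. It consists of one level $S_i\times\{t\}$ for each point of $\gamma\cap e_i$, and one fibered annulus in $V$ for each arc of $\gamma$ in $\Delta$.

\begin{lem}\label{lemma:type}
Let $\gamma$ be a tight curve meeting $e_1\cup e_2$ in $n$ points and $e_3\cup\cdots\cup e_m$ in $h$ points. Then $F(\gamma)$ is connected and orientable, it has genus $h+1$, and its boundary consists of $n$ longitudes.
\end{lem}
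\begin{proof}
The levels and annuli of $F(\gamma)$ are glued in a single cycle, in the order given by $\gamma$, so $F(\gamma)$ is connected. Since $B$ is orientable, $\gamma$ is two-sided. Hence $F(\gamma)$ is two-sided, and so it is orientable. Its boundary has one longitude for each copy of $S_1$ or $S_2$. As $\chi(S_i)=-1$ for $i\leq 2$ and $\chi(S_i)=-2$ for $i\geq 3$, we have $\chi(F(\gamma))=-n-2h=2-2(h+1)-n$.
\end{proof}

\begin{lem}\label{lemma:curves}
For all integers $n,h\geq 0$, not both zero, there is a tight curve $\gamma_{n,h}$ meeting $e_1\cup e_2$ in $n$ points and $e_3\cup\cdots\cup e_m$ in $h$ points.
\end{lem}
\begin{proof}
For $n\geq 1$ write $n=2k+1+x_0$, with $k\geq 0$ and $x_0\in\{0,1\}$. Choose real numbers $y_k<\cdots<y_1<-1$ and points $x_1<\cdots<x_k$ in the interior of $e_2$. Let $\lambda_n$ be the spiral that starts at $x_0$, follows for $j=1,\ldots,k$ the upper semicircle from $x_{j-1}$ to $y_j$ and the lower semicircle from $y_j$ to $x_j$, and then runs vertically upwards from $x_k$ to $\infty$. Let $\lambda_0=\{\infty\}$. Let $\mu_h$ be the reflection of $\lambda_h$ in the line $\operatorname{Re}z=m/2$. Since $m\geq 4$, the union $\alpha=\lambda_n\cup\mu_h$ is an embedded arc. (See Figure \ref{figure:arc}.) We define $\gamma_{n,h}$ as the boundary of a thin regular neighborhood, in the sphere, of the union of $\alpha$ with the holes at its ends.

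\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.25]
\draw (0,0) -- (4,0);
\draw[very thick,->] (0,0) arc (0:180:0.6) arc (180:360:1.35) -- (1.5,1.4);
\draw[very thick,->] (3,0) arc (180:0:1.1) arc (0:-180:1.35) -- (2.5,1.4);
\foreach \i in {0,1,2,3,4}{
  \draw[fill=white] (\i,0) circle (0.14);
  \node at (\i,0) {\scriptsize $\i$};
}
\node at (0.5,-0.16) {\scriptsize $e_1$};
\node at (1.7,-0.16) {\scriptsize $e_2$};
\node at (2.32,-0.16) {\scriptsize $e_3$};
\node at (3.5,-0.16) {\scriptsize $e_4$};
\node at (1.25,1) {\small $\lambda_3$};
\node at (2.77,1) {\small $\mu_4$};
\node at (2,1.55) {\small $o=\infty$};
\end{tikzpicture}
\caption{The surface $B$ and the arc $\alpha$, for $m=4$, $n=3$ and $h=4$.}
\label{figure:arc}
\end{figure}

Let $n\geq 1$. The curve $\gamma_{n,h}$ crosses $e_2$ twice near each of $x_1,\ldots,x_k$. Near the hole $x_0$ it crosses $e_1$ once, and it also crosses $e_2$ once if $x_0=1$. This gives $n$ points on $e_1\cup e_2$, and there are none if $n=0$. Symmetrically there are $h$ points on $e_{m-1}\cup e_m$, and there are no other points on $e$.

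It remains to check tightness. Two strands of $\gamma_{n,h}$ run alongside $\lambda_n$. If $x_0=0$ they start on $e_1^+$ and $e_1^-$. If $x_0=1$ they start on $e_1^+$ and $e_2^+$, and there is one more arc, below the hole, from $e_1^-$ to $e_2^-$. At each turn of the spiral the strands arrive at $e_2^-$ and leave from $e_2^+$. So all the arcs met up to the last crossing join different sides, and the same holds along $\mu_h$. The remaining arcs pass near $\infty$. If $n,h\geq 1$ there are two of them, each joining a side of index at most $2$ to a side of index at least $3$. If $n=0$ or $h=0$ there is only one. When its ends are on the same side, the disk it cuts off is a neighborhood of the final ray of the spiral, and contains $o$.
\end{proof}

\section{Longitudinal quasi-Fuchsian surfaces from tight curves}\label{section:surfaces}

We now prove that $K$ is hyperbolic and that every tight curve gives a quasi-Fuchsian surface. A loop in a surface $F\subset E$ is \textit{accidental} if it is freely homotopic in $E$ into $\partial E$, while in $F$ it is neither null-homotopic nor homotopic into $\partial F$.

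Fix a tight curve $\gamma$, let $G=F(\gamma)\cup\Phi$, and let $N$ be the result of cutting $E$ along $G$. The boundary of $N$ is the union of $\partial_0N$, made of two copies of $G$, and $\partial_1N$, made of annuli from $\partial E$. An \textit{accidental annulus} is a properly embedded annulus in $N$ that joins the core of a component of $\partial_1N$ to a curve that is essential and not boundary parallel in $\partial_0N$.

\begin{lem}\label{lemma:incompressible}
The surface $\partial_0N$ is incompressible in $N$, and $N$ has no accidental annulus. Consequently, the components of $G$ and of $N$ are $\pi_1$-injective in $E$.
\end{lem}
\begin{proof}
For the components $Y_i$ of $N$ the first statement is Lemma \ref{lemma:pieces} if $i\leq 2$. If $i\geq 3$ it holds because $Y_i$ is excellent and disjoint from $\partial E$.

The rest of $N$ is the manifold $X'$ obtained by cutting $X$ along $F(\gamma)$. Let $\mathcal A\subset X'$ be the union of the annuli into which $F(\gamma)$ cuts the annuli $\pi^{-1}(e_i^\pm)$. It is disjoint from $\partial_1N$, and it cuts $X'$ into \textit{blocks} of two kinds: products $S_i\times[t,t']$, and solid tori $\pi^{-1}(\Omega)$, where $\Omega$ is one of the disks into which $\gamma$ cuts $\Delta$. On the boundary of a block, the pieces of $\mathcal A$ and of $\partial_0N$ are $\pi_1$-injective in the block.

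We claim that no block contains a \textit{monogon}, that is, a properly embedded disk whose boundary consists of a spanning arc of $\mathcal A$ and an arc in $\partial_0N$. In a product block the ends of a spanning arc lie on different levels, so no arc of $\partial_0N$ in the block joins them. In a block $\pi^{-1}(\Omega)$ the boundary of a monogon meets a regular fiber exactly once. So the monogon is a meridian disk and $\Omega$ does not contain the cone point. This disk meets every fiber in the boundary of the block, so this boundary contains only one annulus of $\mathcal A$. Then $\partial\Omega$ consists of a subinterval of a side and one arc of $\gamma\cup\partial B$ with both ends on that side. The arcs of $\partial B$ in $\Delta$ join different sides, and an arc of $\gamma$ is excluded by tightness. This proves the claim.

Let $\Sigma\subset X'$ be a compressing disk for $\partial_0N$ or an accidental annulus, chosen among surfaces of its kind with $\Sigma\cap\mathcal A$ having the fewest components. The following argument is applied first to disks. So, when $\Sigma$ is an annulus, we already know that $\partial_0N$ is incompressible, and hence that the core of $\Sigma$ is not null-homotopic in $N$.

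Suppose that a circle of $\Sigma\cap\mathcal A$ bounds a disk in $\mathcal A$, and take an innermost one. It also bounds a disk in $\Sigma$, and exchanging the two disks reduces $\Sigma\cap\mathcal A$. So all circles are cores of $\mathcal A$. None of them bounds a disk in $\Sigma$, as an innermost such disk would compress $\mathcal A$ in a block.

Suppose that an arc of $\Sigma\cap\mathcal A$ cuts off a disk from $\mathcal A$, and boundary compress $\Sigma$ along an outermost such disk. If $\Sigma$ is a disk we get two disks, at least one of which is a compressing disk. If $\Sigma$ is an annulus, both ends of the arc lie on the circle $\Sigma\cap\partial_0N$, and we get a disk and an annulus. The boundary of the disk is trivial in $\partial_0N$, so the new annulus is accidental. In both cases we contradict minimality. Hence all arcs span $\mathcal A$. But then an arc outermost in $\Sigma$ would cut off a monogon, so there are no arcs.

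If $\Sigma$ is a disk, it follows that it lies in a block, and then $\partial\Sigma$ is trivial in $\partial_0N$, a contradiction. If $\Sigma$ is an annulus, consider the annulus cut from it by $\mathcal A$ that meets $\partial_1N$. It lies in a block $S_i\times[t,t']$ with $i\leq 2$. Its other boundary circle is not in $\mathcal A$, because distinct boundary circles of a pair of pants are not freely homotopic, with either orientation. So $\Sigma$ lies in this block, and $\Sigma\cap\partial_0N$ is parallel, in a level, to the boundary circle of that level on $\partial E$. This contradicts $\Sigma$ being accidental.

By the loop theorem, $G$ splits $\pi_1(E)$ as a graph of groups with injective edge maps, and the last statement follows.
\end{proof}

\begin{lem}\label{lemma:no bundle}
A submanifold of $E$ that contains some $Y_i$ with $i\geq 2$ is not an $I$-bundle over a compact surface.
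\end{lem}
\begin{proof}
Otherwise, by Lemma \ref{lemma:incompressible}, $\pi_1(Y_i)$ is a subgroup of the group of a compact surface, so it is free or a closed surface group. Being irreducible, $Y_i$ is then a handlebody or an $I$-bundle over a closed surface \cite[Chapters 5 and 10]{Hempel}. Neither is possible for an excellent manifold with boundary of genus at least two.
\end{proof}

\begin{lem}\label{lemma:hyperbolic}
The knot $K$ is hyperbolic.
\end{lem}
\begin{proof}
The surface $T_1$ is isotopic to $F(\gamma_1)$, where $\gamma_1$ is a small circle around the hole $0$. The surface $T_2$ is isotopic to $F(\gamma_2)$, where $\gamma_2$ is the circle with diameter $[3/2,m+1]$. Both circles are tight, so $T$ is incompressible by Lemma \ref{lemma:incompressible}. It cuts $E$ into copies of the irreducible manifolds $H$ and $Z$, so $E$ is irreducible. Also, $E$ is not Seifert fibered, since it has boundary and contains the closed incompressible genus two surface $\partial Y_m$. By Thurston's hyperbolization theorem \cite{Thurston-82}, it suffices to show that every incompressible torus $\tau\subset E$ is boundary parallel.

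Isotope $\tau$ to meet $T$ in the fewest circles. These are essential in both surfaces. There is at least one, because neither $H$ nor $Z$ contains an incompressible torus. So $T$ cuts $\tau$ into annuli that are incompressible in $H$ or in $Z$, and by minimality none of them is parallel into $T$.

Since $Z$ is excellent, each annulus of $\tau\cap Z$ is parallel to an annulus in $\partial Z$. The latter does not lie in $T$, so it has $K$ as a core. It follows that all circles of $\tau\cap T$ are parallel to $K$ in $\partial H$.

Now let $A$ be an annulus of $\tau\cap H$, and let $A'\subset\partial H$ be the annulus bounded by $\partial A$. An incompressible surface cuts a handlebody into handlebodies, so $A\cup A'$ bounds a solid torus $U\subset H$. The core of $A'$ winds $k\geq 1$ times around $U$. If we attach a 2-handle to $H$ along this core, the union of $U$ and the 2-handle is a punctured lens space with first homology $\mathbb Z/k$. Hence $\mathbb Z/k$ is a direct summand of $H_1(H)/\langle[K]\rangle$. This group is torsion free, because $[K]=0$. So $k=1$ and $A$ is parallel to $A'$. As before, $K$ is a core of $A'$.

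Thus, both in $H$ and in $Z$, the annuli of $\tau$ are disjoint and parallel to annular neighborhoods of $K$ in $\partial H$, so they are nested. The two circles of $\tau\cap T$ nearest to $K$, one on each side, therefore bound an annulus of $\tau$ in $H$ and another in $Z$. These two annuli form all of $\tau$, and $\tau$ bounds a regular neighborhood of $K$.
\end{proof}

The next lemma is the usual passage from singular to embedded annuli.

\begin{lem}\label{lemma:accidental}
No component of $G$ contains an accidental loop.
\end{lem}
\begin{proof}
Suppose otherwise, and let $f\colon S^1\times[0,1]\to E$ be a homotopy from an accidental loop $f_0$ of $G$ to a loop $f_1$ in $\partial E$. Give $\partial E$ a flat metric in which $\partial G$ is geodesic. We may assume that $f_1$ is a geodesic transverse to $\partial G$ or disjoint from it. As $G$ is two-sided, we may also assume that $f^{-1}(G)$ is the disjoint union of $S^1\times\{0\}$ and a compact 1-manifold $L$ along which $f$ is transverse to $G$.

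Suppose that $L$ contains an arc. Both its ends lie on $S^1\times\{1\}$. Lifting $f$ to the universal cover of $E$, we find a component $\widetilde G$ of the preimage of $G$ with two distinct boundary lines on the same plane over $\partial E$. The deck transformation that translates this plane along the slope of $\partial G$ preserves both lines, and so it preserves $\widetilde G$. But by Lemma \ref{lemma:incompressible}, $\widetilde G$ is the universal cover of a surface of negative Euler characteristic, and no non-trivial deck transformation of such a cover preserves two boundary lines. Hence $L$ consists of circles.

Choose $f$, among all such homotopies of all accidental loops of $G$, with the fewest circles in $L$, and suppose that $c$ is one of them. If $c$ bounds a disk, then $f(c)$ is null-homotopic in $G$. We can redefine $f$ to send this disk into $G$ and then push it off $G$, removing $c$. If $c$ is essential and $f(c)$ is accidental, we can restrict $f$ to the annulus between $c$ and $S^1\times\{1\}$. In the remaining case $f(c)$ is homotopic in $G$ into $\partial G$, and on that annulus we can replace $f$ by this homotopy, pushed off $G$. Each case contradicts minimality. So $L$ is empty, and $f$ defines a map into $N$.

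Let $R$ be the complement in $\partial N$ of a thin open neighborhood of $\partial_0N\cap\partial_1N$. The manifold $N$ is irreducible and $R$ is incompressible. The map $f$ is $\pi_1$-injective and its two ends lie in different components of $R$, so it is an essential map of an annulus into the pair $(N,R)$. By the enclosing property of the characteristic submanifold \cite{JS-79, Johannson}, it is homotopic as a map of pairs into a connected pair $(\Sigma,\Psi)\subset(N,R)$ of the following kind: $\Psi=\Sigma\cap\partial N$ is $\pi_1$-injective in $R$, and either $\Sigma$ is an $I$-bundle with $\partial I$-bundle $\Psi$, or $\Sigma$ is Seifert fibered and $\Psi$ is a union of fibers.

Let $\Psi_j\subset\partial_jN$ be the component of $\Psi$ containing $f_j$, for $j=0,1$. Then $\Psi_1$ is an annulus, and so is $\Psi_0$: in the first case the bundle is a product, and in the second $\Psi_0$ is fibered by circles and is not a torus. In both cases $\Sigma$ contains an embedded vertical annulus joining the cores of $\Psi_0$ and $\Psi_1$. The loop $f_0$ is homotopic in $\Psi_0$ to a power of the core, so this core is essential and not boundary parallel in $\partial_0N$. We have found an accidental annulus, contradicting Lemma \ref{lemma:incompressible}.
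\end{proof}

To conclude we use the following consequence of the work of Thurston and Bonahon on Kleinian surface groups. (See also \cite{Fenley-98}.)

\begin{thm}[Thurston, \cite{Thurston-notes}; Bonahon, \cite{Bonahon-86}]\label{trichotomy}
Let $F$ be a connected orientable essential surface, without accidental loops, in the exterior of a hyperbolic knot. Then either $F$ is quasi-Fuchsian or it cuts the exterior into $I$-bundles.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=K_m$ with $m\geq 4$. It is null-homologous by Lemma \ref{lemma:handlebody} and hyperbolic by Lemma \ref{lemma:hyperbolic}. Given $g\geq 1$ and $n\geq 0$ with $(g,n)\neq(1,0)$, let $F_g^n=F(\gamma_{n,g-1})$, with $\gamma_{n,g-1}$ as in Lemma \ref{lemma:curves}. By Lemma \ref{lemma:type} this is a connected orientable surface of genus $g$ bounded by $n$ longitudes, and by Lemma \ref{lemma:incompressible} it is incompressible. In an irreducible manifold with torus boundary, a connected orientable incompressible surface of negative Euler characteristic is boundary incompressible and not boundary parallel. So $F_g^n$ is essential. It has no accidental loop, by Lemma \ref{lemma:accidental}. It is disjoint from $Y_2$, so by Lemma \ref{lemma:no bundle} it does not cut $E$ into $I$-bundles. By Theorem \ref{trichotomy} it is quasi-Fuchsian.

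We distinguish the knots using Haken finiteness, as is done in \cite{N-21}. The surfaces $\partial Y_3,\ldots,\partial Y_m$ of $\Phi$ are closed, disjoint and incompressible. Any two of them cut $E$ into three components, each containing some $Y_i$ with $i\geq 2$, so they are not parallel by Lemma \ref{lemma:no bundle}. In a given compact irreducible 3-manifold the number of disjoint non-parallel closed incompressible surfaces is bounded \cite[Chapter III]{Jaco}. Hence each homeomorphism type occurs as the exterior of $K_m$ for only finitely many $m$.
\end{proof}

\section{Arbitrarily many disjoint surfaces in a hyperbolic knot exterior}\label{section:disjoint}

The satellite knots of \cite{N-25} can be chosen to have any given number of disjoint non-parallel longitudinal essential surfaces of each type of positive genus. For hyperbolic knots in $S^3$ this fails in genus one, since Valdez-S\'anchez \cite{VS-19} proved that they have at most five disjoint non-parallel genus one Seifert surfaces. On the other hand, for each fixed $g\geq 2$, Tsutsumi \cite{Tsutsumi-08} constructed hyperbolic knots of genus $g$ with arbitrarily many disjoint non-parallel minimal genus Seifert surfaces. The knots $K_m$ have many disjoint surfaces of all types of genus at least two simultaneously.

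\begin{thm}\label{theorem:disjoint}
Let $s$ be a positive integer. The infinitely many knots of Theorem \ref{main} can be chosen so that each exterior contains, for every $g\geq 2$ and every $n\geq 0$, a collection of $s$ disjoint, pairwise non-parallel, quasi-Fuchsian surfaces of genus $g$ bounded by $n$ longitudes.
\end{thm}
\begin{proof}
We find $m-3$ such surfaces in the exterior of $K_m$. The theorem then follows by taking $m\geq s+3$.

Start with the model of $B$ for $m=4$ and the curve $\gamma_{n,g-1}$ in it. As $g\geq 2$, this curve crosses $e_4$ exactly once. Take $m-3$ close parallel copies of it. Between each two consecutive points where they cross $e_4$, make a new small hole centered on $e_4$. We now have $m+1$ holes along the real line. After renumbering them from left to right, we identify the result with the surface $B$ of $K_m$, preserving the real line and $\infty$.

Each of the curves meets $e_1\cup e_2$ in $n$ points and $e_3\cup\cdots\cup e_m$ in $g-1$ points. It is still tight, because it is cut into the same arcs as before and each new side is contained in an old one. As in the proof of Theorem \ref{main}, the corresponding $m-3$ disjoint surfaces are quasi-Fuchsian, of genus $g$, and bounded by $n$ longitudes.

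Any two of the curves cut $B$ into three regions. The region between them is adjacent to a new hole. Of the other two, one is adjacent to the hole $2$, and the other to the hole at the end of $\mu_{g-1}$, now numbered $3$ or $m$. Each component of $E$ cut along the two corresponding surfaces contains the preimage under $\rho$ of one of these regions. Hence it contains some $Y_i$ with $i\geq 2$, and by Lemma \ref{lemma:no bundle} the two surfaces are not parallel.
\end{proof}

\section{Surfaces with any integral slope}\label{section:slopes}

An orientable essential surface of non-zero slope in a knot exterior in $S^3$ has an even number of boundary components. By using two solid tori as the binding we realize all these numbers, with all positive genera, for any integral slope.

\begin{thm}\label{theorem:slopes}
For each integer $r$ there are infinitely many hyperbolic knots in the 3-sphere such that the exterior of each one contains, for every $g\geq 1$ and every even $n\geq 2$, a connected orientable quasi-Fuchsian surface of genus $g$ with $n$ boundary components of slope $r$.
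\end{thm}
\begin{proof}
We describe the changes to the previous sections.

\textit{The knots.} As $q'$ runs through $\{-1,1,2,4\}$, the number $3q'$ takes every value modulo $4$. So we can write $r=2q+3q'$ with $q$ odd and $q'$ prime to $3$. Take $V\subset S^3$ fibered by $(2,q)$-cables of its core, and construct $W_i$, $S_i$ and $Y_i$ for $3\leq i\leq m$ as in section \ref{section:knots}. In a ball in the interior of $W_3$ take a solid torus $V'$ fibered by $(3,q')$-cables of its core. Its base is a disk $\Delta'$ with a cone point $o'$ of order $3$.

Now let $C^+$ be a fibered annulus in the interior of $D_3$, and let $C^-$ be a fibered annulus in $\partial V'$. Join them by an excellent arc $a_2$ in $\cl(W_3-V')$. Define $Y_1$ from $C^+$, $C^-$ and $a_2$ as before, put $Y_2=\cl(W_3-(V'\cup Y_1))$, and let $K$ be the curve $\kappa$ in $\Pi=Y_1\cap Y_2$. Each of the pairs of pants $S_1$ and $S_2$ now has one boundary circle on each of $\partial E$, $\partial V$ and $\partial V'$. The manifold $H=V\cup V'\cup Y_1$ is a genus two handlebody. Lemma \ref{lemma:pieces} and the excellence of $Z=\cl(S^3-H)$ hold with the same proofs.

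In $\partial H$ the knot $K$ is homologous to $c+c'$, where $c\subset\partial V$ and $c'\subset\partial V'$ are suitably oriented fibers. Since $V'$ lies in a ball disjoint from $V$, we have $\operatorname{lk}(c,c')=0$. Denoting by $x^+$ the normal push-off of a curve $x\subset\partial H$, the slope of $S_1$ and $S_2$ on $\partial E$ is
\[
\operatorname{lk}(K,K^+)=\operatorname{lk}(c,c^+)+\operatorname{lk}(c',(c')^+)=2q+3q'=r.
\]

\textit{The surfaces.} Let $X$ be the union of $V$, $V'$ and the products $S_i\times[-1,1]$. The surface $B$ is now a quotient of $\Delta\sqcup\Delta'$, where $\Delta'$ has two sides. Gluing the two disks along $e_1$ and $e_2$ gives an annulus, because the arcs under $C^+$ and $C^-$ close up into a boundary circle. So $B$ is the sphere with holes $0,2,3,\ldots,m$, with $e_3,\ldots,e_m$ and $o=\infty$ as before. After exchanging the names of $S_1$ and $S_2$ if necessary, $e_1$ and $e_2$ run from the hole $0$ to the hole $2$, just below and just above the real axis respectively. The disk $\Delta'$ is the thin strip between them, and $o'=1$.

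Tight curves are defined as before, now avoiding both cone points and with the condition imposed on the arcs in both $\Delta$ and $\Delta'$. The proofs of Lemmas \ref{lemma:type}, \ref{lemma:incompressible} and \ref{lemma:no bundle} are unchanged, with slope $r$ in place of the longitude. In Lemma \ref{lemma:hyperbolic} two points change. The surface $T$ is now a twice punctured torus, isotopic to $F(\gamma_2)$ for the tight circle $\gamma_2$ with diameter $[3/2,m+1]$. The group $H_1(H)/\langle[K]\rangle$ is now torsion free because $[K]=(\pm2,\pm3)$ in the basis given by the cores of $V$ and $V'$. So $K$ is hyperbolic. Lemma \ref{lemma:accidental} and the proof of Theorem \ref{main} then show that every $F(\gamma)$ is quasi-Fuchsian, and that varying $m$ gives infinitely many knots.

\textit{The curves.} It remains to find a tight curve meeting $e_1\cup e_2$ in $n$ points and the other arcs in $g-1$ points. We repeat the construction of Lemma \ref{lemma:curves}, keeping $\mu_{g-1}$ and replacing $\lambda_n$ by the following arc, where the points $x_1<\cdots<x_k$ lie on the real axis between $o'$ and the hole $2$.

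If $n=4k+2$, we use the spiral with $k$ turns that starts at $x_0=o'$. It crosses $e_2$ once at the start, and both $e_1$ and $e_2$ near each of $x_1,\ldots,x_k$. So the curve meets $e_1\cup e_2$ in $2(2k+1)=n$ points.

If $n=4k$, we start at the hole $0$, run inside $\Delta'$ and below $o'$ to $x_1$, and follow the spiral from $x_1$ on. This arc crosses $e_1\cup e_2$ in $2k-1$ points. The curve has two more crossings next to the hole $0$, so it meets $e_1\cup e_2$ in $2(2k-1)+2=n$ points.

In both cases the arcs of the curve in $\Delta'$ join $e_1$ to $e_2$, except for one arc with both ends on $e_2$, which cuts off a disk containing $o'$. In $\Delta$, the arcs along $\mu_{g-1}$ and those passing near $\infty$ satisfy the tightness condition as in Lemma \ref{lemma:curves}, and all the others join $e_2$ to $e_1$ around the hole $0$. So the curve is tight, and by Lemma \ref{lemma:type} its surface has genus $g$ and $n$ boundary components.
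\end{proof}

\end{document}
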